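\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{Counting Zhao's MSTD Sets Using a Signed Cyclic Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zhao used bidirectional ballot sequences to construct $\Theta(2^n/n)$ subsets of $\{0,1,\dots,n-1\}$ with more sums than differences. We give a short proof of his theorem in which both the upper and the lower bound come from one double count, with no formulas for lattice paths and no asymptotic estimates. A refinement shows that the number of bidirectional ballot sequences of length $n\ge2$ lies between $2^{n-2}/n$ and $2^{n-2}/(n-1)$.
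\end{abstract}

\section{Introduction}

For a finite set $S$ of integers, write
\[
S+S=\{a+b: a,b\in S\}, \qquad S-S=\{a-b: a,b\in S\}.
\]
We call $S$ an MSTD (more sums than differences) set when $\abs{S+S}>\abs{S-S}$.

Martin and O'Bryant \cite{MO} showed by a probabilistic argument that a positive proportion of the subsets of $\{0,1,\dots,n-1\}$ are MSTD. Miller, Orosz, and Scheinerman \cite{MOS} described an explicit family of $\Omega(2^n/n^4)$ such sets, and Zhao \cite{Zhao} found one of size $\Theta(2^n/n)$. Khan \cite{Khan} has recently built larger families, with Zhao's count as an input.

The difficulty in Zhao's theorem is the estimate $B_n=\Theta(2^n/n)$, where $B_n$ counts the bidirectional ballot sequences of length $n$. Zhao derived it from the ballot theorem, a reflection argument, and the normal approximation to binomial coefficients. (Harris's correlation inequality \cite{Harris} can replace the reflection argument, but the ballot theorem and a binomial estimate are then still needed.) Bousquet-M\'elou and Ponty \cite{BP}, who studied the same objects as culminating paths, obtained $B_n\sim 2^n/(4n)$ from a generating function. Hackl, Heuberger, Prodinger, and Wagner \cite{HHPW} found further terms using Chebyshev polynomials and the Mellin transform.

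The work closest to ours is that of Miller, Peterson, Sprunger, and Van Peski \cite{MPSV}. They show, by a cycle lemma, that the rotations of a certain polytope tile a cube of odd dimension. They then prove that the vertices of the polytope are vertices of the cube, match these with bidirectional ballot sequences, and deduce the order of $B_n$. After a change of coordinates, their rotation is a power of the shift that we use, and we share with them the classical device of cutting a cycle at a minimum \cite{DM,Spitzer}.

In this paper we count the sequences directly, for all lengths at once. Our observation is that the partial sums of a sequence \emph{followed by its negative} list both its prefix sums and its suffix sums. This turns the two-sided ballot condition into a one-sided condition on a cycle, and the count takes a few lines. Section~\ref{sec:construction} recalls Zhao's construction and verifies it, and Section~\ref{sec:count} does the count. These two sections form the whole proof and use no outside results. In Section~\ref{sec:remarks} we refine the argument to get the sharp constant, and with it the explanation by orbits that Zhao asked for.

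\section{The family of MSTD sets}\label{sec:construction}

The construction and the arguments in this section are from \cite{Zhao}, where the sets $L$ and $R$ are adapted from \cite{MO}. Write $[a,b]$ for the set of integers from $a$ to $b$. Prefixes and suffixes are always nonempty. Put
\begin{align}
L&=\{0,2,3,7,8,9,10\}, \label{eq:L}\\
R&=\{n-11,n-10,n-9,n-8,n-6,n-3,n-2,n-1\}. \label{eq:R}
\end{align}
The gap between $L$ and $R$ will be filled by a set that misses no sums.

\begin{lemma}\label{lem:sums}
If $M\subseteq[a,b]$ contains more than half of each prefix and of each suffix of $[a,b]$, then $M+M=[2a,2b]$.
\end{lemma}

\begin{proof}
Given $t\in[2a,2b]$, let $I=[a,t-a]$ if $t\le a+b$, and $I=[t-b,b]$ otherwise. The sets $M\cap I$ and $t-(M\cap I)$ each fill more than half of $I$, so they meet. Hence $t\in M+M$.
\end{proof}

\begin{theorem}[Zhao]\label{thm:main}
Let $n\ge24$, and let $L$ and $R$ be as in \eqref{eq:L} and \eqref{eq:R}. If $M\subseteq[11,n-12]$ contains more than half of each prefix and of each suffix of $[11,n-12]$, then $S=L\cup M\cup R$ is an MSTD set. There are $\Theta(2^n/n)$ subsets of $[0,n-1]$ of this form.
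\end{theorem}

\begin{proof}[Proof that $S$ is MSTD]
Direct addition and Lemma~\ref{lem:sums} give
\[
L+L=[0,20]\setminus\{1\},\qquad M+M=[22,2n-24],\qquad R+R=[2n-22,2n-2].
\]
Since $11$ and $n-12$ lie in $M$, the sums $21=10+11$ and $2n-23=(n-12)+(n-11)$ also occur. Thus $\abs{S+S}\ge 2n-2$.

If $a-b=n-7$ with $a,b\in S$, then $b\le6$, so $b\in\{0,2,3\}$ and $a\in\{n-7,n-5,n-4\}$. None of these three numbers is in $S$. So $S-S$ omits $\pm(n-7)$ from $[-(n-1),n-1]$, and $\abs{S-S}\le 2n-3$.
\end{proof}

It remains to count the choices of $M$.

\section{Counting bidirectional ballot sequences}\label{sec:count}

We record membership in $M$ by $+1$ and non-membership by $-1$.

\begin{definition}
A sequence $x\in\{\pm1\}^n$ is a \emph{bidirectional ballot sequence}, or is \emph{strict} for short, if all its prefix sums and suffix sums are positive. It is \emph{weak} if they are all nonnegative. Let $B_n$ and $W_n$ be the numbers of strict and of weak sequences of length $n$.
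\end{definition}

The family in Theorem~\ref{thm:main} has exactly $B_{n-22}$ members, so the theorem follows from the next statement.

\begin{proposition}\label{prop:count}
For all $n\ge1$, we have $\dfrac{2^n}{8n}\le B_n\le\dfrac{2^n}{2n}$.
\end{proposition}

Extend $x=(x_1,\dots,x_n)$ to the infinite sequence $x,-x,x,-x,\dots$, so that $x_{n+k}=-x_k$. Its partial sums $s_0=0$ and $s_k=x_1+\dots+x_k$ form the \emph{periodic walk} of $x$. They satisfy
\begin{equation}\label{eq:anti}
s_{n+k}=s_n-s_k \qquad (k\ge0),
\end{equation}
and so have period $2n$. Moving one step along the infinite sequence gives the \emph{signed shift}
\[
T(x_1,\dots,x_n)=(x_2,\dots,x_n,-x_1).
\]
This is a permutation of $\{\pm1\}^n$, known in other contexts as the complemented cycling register. We have $T^ix=(x_{i+1},\dots,x_{i+n})$ for all $i\ge0$.

\begin{lemma}\label{lem:key}
Let $0\le i<2n$. Then $T^ix$ is weak if and only if $s_i$ is a minimum of $s_0,\dots,s_{2n-1}$, and $T^ix$ is strict if and only if $s_i$ is the unique minimum.
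\end{lemma}

\begin{proof}
The numbers $s_1,\dots,s_n$ are the prefix sums of $x$, and by \eqref{eq:anti} the numbers $s_n,\dots,s_{2n-1}$ are its suffix sums. The periodic walk of $T^ix$ is $k\mapsto s_{i+k}-s_i$. So the prefix and suffix sums of $T^ix$ are the numbers $s_{i+k}-s_i$ with $0<k<2n$. Here $i+k$ runs through all residues modulo $2n$ other than $i$.
\end{proof}

Figure~\ref{fig:walk} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\draw[dashed] (0,-2) -- (15,-2);
\draw[dashed] (0,1) -- (15,1);
\foreach \a in {0,5,10,15} {\draw[dotted] (\a,-2.3) -- (\a,1.9); \node at (\a,-2.7) {$\a$};}
\node at (8,-2.7) {$8$};
\node at (2.5,1.6) {$x$}; \node at (7.5,1.6) {$-x$}; \node at (12.5,1.6) {$x$};
\draw (0,0)--(1,-1)--(3,1)--(5,-1)--(6,0)--(8,-2)--(10,0)--(11,-1)--(13,1)--(15,-1);
\draw[line width=2pt] (8,-2)--(10,0)--(11,-1)--(13,1);
\end{tikzpicture}
\caption{The periodic walk of $x=(-1,1,1,-1,-1)$. Its only minimum in a period is at time $8$, so $T^8x=(1,1,-1,1,1)$, drawn in bold, is strict.}\label{fig:walk}
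\end{figure}

\subsection{Upper bound}

Count the pairs $(x,i)$ with $x\in\{\pm1\}^n$ and $0\le i<2n$ for which $T^ix$ is strict. Since $T^i$ is a permutation, each $i$ occurs in exactly $B_n$ pairs. By Lemma~\ref{lem:key}, each $x$ occurs in at most one. Therefore
\[
2nB_n\le 2^n.
\]

\subsection{Lower bound}

Count instead the pairs for which $T^ix$ is weak. Every periodic walk has a minimum, so each $x$ now occurs in at least one pair. Therefore
\[
2nW_n\ge 2^n.
\]
A strict sequence begins and ends with $1$, and $(1,x,1)$ is strict exactly when $x$ is weak. Hence $B_{n+2}=W_n$. For $n\ge3$ this gives
\[
B_n=W_{n-2}\ge \frac{2^{n-2}}{2(n-2)}\ge\frac{2^n}{8n},
\]
and $B_1=B_2=1$ satisfy the same lower bound. This proves Proposition~\ref{prop:count}, and with it Theorem~\ref{thm:main}.\qed

\section{Further remarks}\label{sec:remarks}

Nothing in this section is needed for Theorem~\ref{thm:main}. The two bounds above differ by a factor of $4$ only because the minimum may be attained more than once. Handling these ties gives an elementary proof of the formula $B_n\sim 2^n/(4n)$ of \cite{BP}, with explicit bounds, though it does not give the further terms found in \cite{HHPW}. The lower bound below rests on the fact that at least half of the periodic walks have a unique minimum in a period. Helfer and Wise \cite{HW} proved the analogous fact for ordinary walks combinatorially.

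\begin{proposition}\label{prop:sharp}
For all $n\ge2$, we have $\dfrac{2^{n-2}}{n}\le B_n\le\dfrac{2^{n-2}}{n-1}$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Call a weak sequence \emph{half-strict} if its prefix sums are positive. Let $x$ have length $m=n-1$. If $T^ix$ is half-strict, then the periodic walk of $x$ has a minimum at time $i$ and none at the times $i+1,\dots,i+m$. Of any two distinct residues modulo $2m$, one follows the other by at most $m$ steps. Hence
\begin{equation}\label{eq:half}
\text{$T^ix$ is half-strict for at most one $i\in[0,2m-1]$.}
\end{equation}
By the same double count as before, at most $2^m/(2m)$ sequences of length $m$ are half-strict. Deleting the final $1$ maps the strict sequences of length $n$ injectively to these.

\emph{Lower bound.} Note that a sequence with sum $h$ is weak exactly when its partial sums stay in $[0,h]$. Let $E$ be the set of weak sequences of length $n$ of the form
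\[
y=(1,u,-1,v),
\]
where the displayed $-1$ is the step at which the partial sums of $y$ first return to $0$, and where the partial sums of $v$ reach the total $h$ of $y$ before they return to $0$. The block $u$ may be empty. Its sum is $0$ and its partial sums lie in $[0,h-1]$. So $(u,v)$ is a weak sequence of length $n-2$ with sum $h$. It determines $y$, because $u$ ends at the last time that the partial sums of $(u,v)$ are $0$ before they first reach $h$. Thus $\abs{E}\le W_{n-2}=B_n$, where $W_0=1$.

We claim that every $x\in\{\pm1\}^n$ has a shift $T^ix$ that is strict or lies in $E$. By Lemma~\ref{lem:key} we may assume that $x$ is weak, so that its periodic walk $s$ takes values in $[0,h]$ with $h=s_n\ge1$. If $s$ has only one zero in a period, then $x$ is strict. Otherwise $s$ has zeros $p<q$ with $q\le p+n$. In fact $q<p+n$, because $s_{p+n}=h$ by \eqref{eq:anti}. Let $r$ be the first time after $q$ with $s_r=h$, and let $i<j$ be the last two zeros before $r$. Then $r\le p+n\le i+n$. So in the $n$ steps after time $i$, the walk first returns to $0$ at time $j$, and it then reaches $h$ at time $r$ with no zero in between. Hence $T^ix\in E$, proving the claim.

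Since $T^{2n}$ is the identity, the claim gives $2^n\le 2n(B_n+\abs{E})\le 4nB_n$.
\end{proof}

Let $p_n=W_n/2^n$ be the probability that a simple random walk of $n\ge1$ steps starts at its minimum and ends at its maximum. Proposition~\ref{prop:sharp} says that
\[
\frac1{n+2}\le p_n\le\frac1{n+1}.
\]
Zhao \cite[Section 4]{Zhao} asked whether $p_n\sim1/n$ can be explained by a symmetry whose orbits mostly have size about $n$ and mostly contain exactly one such walk. One such symmetry of $\{\pm1\}^n$ is
\[
\sigma(w_1,\dots,w_n)=w_1\cdot(w_2,\dots,w_n,-1).
\]
Indeed, $(1,\sigma w)=\pm T(1,w)$, and $T^{n+1}$ is negation on sequences of length $n+1$, so $\sigma^{n+1}$ is the identity. If $\sigma^iw$ is weak, then $(1,\sigma^iw)$ is half-strict and equals $T^i(1,w)$ or $T^{i+n+1}(1,w)$. By \eqref{eq:half}, this happens for at most one $i\in[0,n]$. So an orbit of $\sigma$ that contains a weak sequence contains exactly one, and has size exactly $n+1$. The remaining orbits account for a proportion $1-(n+1)p_n\le1/(n+2)$ of all walks.

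Finally, Lemma~\ref{lem:key} holds for real sequences with the same proof. Suppose that $x_1,\dots,x_n$ are independent with a common symmetric law that has no atoms. Then $T$ preserves the law of $x$. The difference of two terms of $s_0,\dots,s_{2n-1}$ is a nonempty signed sum of distinct steps, so the minimum is almost surely unique. Hence the walk starts at its minimum and ends at its maximum with probability exactly $1/(2n)$. This is the universal value conjectured by Mori, Majumdar, and Schehr \cite{MMS}.

\end{document}
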